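\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\Eff}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\chileq}{\leq_{\chi}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
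\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Ribbon Predecessors of Connected Sums of Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all closed $3$-manifolds that admit a ribbon rational homology cobordism to a given connected sum of lens spaces.
Huber solved this problem under the assumption that the incoming manifold is also a connected sum of lens spaces, and we prove that this assumption always holds.
We also show that having no aspherical summand, and having zero simplicial volume, are inherited by the incoming end of any ribbon rational homology cobordism.
As a consequence, we list all knots that are ribbon concordant to a given connected sum of $2$-bridge knots.
The main new tool is a parity obstruction for unitary representations.
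\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $Y_{1}$ and $Y_{2}$ be closed, connected, oriented $3$-manifolds.
A compact oriented smooth $4$-manifold $W$ with $\partial W=-Y_{1}\amalg Y_{2}$ is a \emph{rational homology cobordism} if $H_{*}(W,Y_{i};\Q)=0$ for $i=1,2$.
The basic example is the double cover of $S^{3}\times I$ branched along a knot concordance.
Lisca \cite{Lisca1,Lisca2} decided which connected sums of lens spaces are related by such a cobordism.
We are concerned with a directed version of this relation, due to Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} and modeled on Gordon's ribbon concordance \cite{Gordon}.

\begin{definition}\label{rhc}
We write $Y_{1}\leq Y_{2}$, and call $Y_{1}$ a \emph{predecessor} of $Y_{2}$, if some rational homology cobordism from $Y_{1}$ to $Y_{2}$ is obtained from $Y_{1}\times I$ by attaching $1$- and $2$-handles.
Such a cobordism is called a \emph{ribbon cobordism}.
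\end{definition}

Agol \cite{Agol} proved that ribbon concordance is a partial order on knots.
The same was then shown for $\leq$ on aspherical and on irreducible $3$-manifolds \cite{Huber2,FMZ}, and recently in general by Ghanem \cite{Ghanem}.
Much less is known about the set of all predecessors of a given object.
For a fibered knot this set is finite, by work of Agol and Ren \cite{AR} and of Baldwin, Hanselman and Sivek \cite{BHS}.
Here we determine it for every connected sum of lens spaces.

The closest earlier result is due to Huber \cite{Huber}, and its statement requires some notation from Lisca's work.
Let $\Err$ be the set of fractions $p/q>1$ for which $L(p,q)$ bounds a rational homology ball; it is described explicitly in \cite{Lisca1}.
For $n\geq 2$, let $\Eff_{n}$ be the set of fractions $nm^{2}/(nmk+1)$ with $m>k>0$ coprime.
We call an ordered pair of $3$-manifolds \emph{elementary} if, possibly after reversing the orientation of both entries, it is one of the following:
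\begin{enumerate}
\item $(L(p,q),L(p,q))$;
\item $(L(n,1),L(p,q))$ with $p/q\in\Eff_{n}$;
\item $(S^{3},L(p,q))$ with $p/q\in\Err$;
\item $(S^{3},L(p,p-q)\#L(p,q))$;
\item $(S^{3},L(n,n-1)\#L(p,q))$ with $p/q\in\Eff_{n}$;
\item $(S^{3},L(p_{1},p_{1}-q_{1})\#L(p_{2},q_{2}))$ with $p_{1}/q_{1},p_{2}/q_{2}\in\Eff_{n}$;
\item $(S^{3},L(p_{1},q_{1})\#L(p_{2},q_{2}))$ with $p_{1}/q_{1},p_{2}/q_{2}\in\Eff_{2}$.
\end{enumerate}
Connected sums of pairs are formed entry by entry.

\begin{theorem}[{Huber \cite[Theorem 1.3]{Huber}}]\label{huber}
Assume that both $Y_{1}$ and $Y_{2}$ are connected sums of lens spaces.
Then $Y_{1}\leq Y_{2}$ if and only if $(Y_{1},Y_{2})$ is a connected sum of elementary pairs.
\end{theorem}

Huber's proof caps off both ends of the cobordism with linear plumbings, so it needs the assumption on $Y_{1}$ from the outset.
Our main result removes that assumption.

\begin{theorem}\label{thm1}
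Let $Y_{2}$ be a connected sum of lens spaces, and let $Y_{1}$ be \emph{any} closed, connected, oriented $3$-manifold.
Then $Y_{1}\leq Y_{2}$ if and only if $(Y_{1},Y_{2})$ is a connected sum of elementary pairs.
In particular, every predecessor of $Y_{2}$ is a connected sum of lens spaces.
\end{theorem}

\begin{remarks*}
\leavevmode
\begin{enumerate}
\item The new content is the last sentence; the list then comes from Theorem \ref{huber}.
\item For a ribbon cobordism $W$, the group $\pi_{1}(Y_{1})$ embeds in the quotient $\pi_{1}(W)$ of $\pi_{1}(Y_{2})$ \cite{Gordon,DLVW}.
This gives the last sentence when $Y_{2}$ is a single lens space, and $\R P^{3}\#\R P^{3}$ is treated in \cite{DLVW}.
For every other nontrivial sum, any countable group embeds in some quotient of $\pi_{1}(Y_{2})$ \cite{Neumann}, so this observation alone does not restrict $Y_{1}$.
\end{enumerate}
\end{remarks*}

One step of the proof applies to much more general $Y_{2}$.
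We write $\|Y\|$ for the simplicial volume of $Y$, which is positive exactly when some prime summand of $Y$ has a hyperbolic piece \cite{Soma}.

\begin{theorem}\label{thm2}
Let $Y_{1}\leq Y_{2}$ be closed, connected, oriented $3$-manifolds.
\begin{enumerate}
\item If $\|Y_{2}\|=0$, then $\|Y_{1}\|=0$.
\item If $Y_{2}$ has no aspherical prime summand, then neither does $Y_{1}$.
\end{enumerate}
\end{theorem}

By (1), a closed hyperbolic $3$-manifold never precedes a Seifert fibered space or a graph manifold.
This refines the hierarchy of geometries stated in the introduction of \cite{DLVW}, where $\mathbb{H}^{3}$, $\mathbb{H}^{2}\times\R$ and $\widetilde{\SL}_{2}$ share one level.
Gordon \cite[Question 6.4]{Gordon} asked whether simplicial volume is monotone under ribbon concordance, and Agol and Ren \cite{AR} proved this for fibered knots.
Part (1) is the vanishing case of the analogous question for closed manifolds.
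We do not prove the inequality $\|Y_{1}\|\leq\|Y_{2}\|$.

\subsection*{Outline of the proof and organization}
By a degree argument of Gerstenhaber and Rothaus \cite{GR}, every unitary representation of $\pi_{1}(Y_{1})$ extends over a ribbon cobordism.
This was used in \cite{DLVW} to compare Chern--Simons invariants and Zariski tangent spaces of the two ends.
To prove Theorem \ref{thm2}, we apply it to representations induced from suitable finite covers of $Y_{1}$, and we detect these by three invariants of flat bundles.
Part (1) combines this with Sun's virtual domination theorem \cite{Sun} and with Galois conjugation.
The idea of extending a unitary representation over a cobordism and then conjugating it to one of nonzero volume is taken from Mares, Nozaki and Taniguchi \cite{MNT}, and virtual domination was used to produce representation volume in \cite{DLSW}.

It then remains to exclude spherical summands other than lens spaces.
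For this we show that if $Y_{2}$ is a connected sum of lens spaces, then the Zariski tangent spaces of $\Hom(\pi_{1}(Y_{1}),\U(n))$ all have even dimension (Proposition \ref{parity}).
The reason is that the equations for extending a representation over $W$ are isotropic, to leading order, for the twisted intersection form of $W$.
An odd dimension would give these equations an orientation-reversing symmetry up to homotopy, and so force their degree to vanish.
Isotropy of obstructions is familiar from gauge theory and from the work of Borisov and Joyce \cite{BJ}, but we use no results about moduli spaces.

Section \ref{cor_section} contains the applications to links, and Section \ref{prelim} collects facts about representations and degrees.
Theorem \ref{thm2} is proved in Section \ref{proof2}, and Theorem \ref{thm1} in Section \ref{proof1}.

\subsection*{Conventions and notation}
As in \cite{Huber}, $L(p,q)$ is $p/q$-surgery on the unknot.
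We do not count $S^{1}\times S^{2}$ as a lens space, and we regard $S^{3}$ as the empty connected sum.
Covers are connected, links are nonempty, and geometrization is used freely.
Homology and cohomology of groups refer to the discrete topology unless we say otherwise.

\section{Applications to connected sums of 2-bridge links}\label{cor_section}

Let $\Sigma(K)$ denote the double branched cover of a link $K\subset S^{3}$, and let $K(p,q)$ be the $2$-bridge link with $\Sigma(K(p,q))\cong L(p,q)$.
Following \cite[Section 2]{Huber}, we write $K_{1}\chileq K_{2}$ if there is a properly embedded surface in $S^{3}\times I$ from $K_{1}$ to $K_{2}$ that has Euler characteristic zero and no local maxima.
The surface need not be connected or orientable.
For knots, this is ribbon concordance.
A pair of links is \emph{elementary} if it arises from an elementary pair of $3$-manifolds by replacing each $L(p,q)$ with $K(p,q)$, and $S^{3}$ with the unknot.

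\begin{corollary}\label{cor1}
Let $K_{2}$ be a connected sum of $2$-bridge links of nonzero determinant, and let $K_{1}$ be any link with $K_{1}\chileq K_{2}$.
Then $K_{1}$ is a connected sum of $2$-bridge links, and $(\Sigma(K_{1}),\Sigma(K_{2}))$ is a connected sum of elementary pairs.
\end{corollary}

\begin{proof}
Let $W$ be the double cover of $S^{3}\times I$ branched along the surface.
It has a $1$-handle for each minimum and a $2$-handle for each saddle, and these are equal in number.
Since $\pi_{1}(\Sigma(K_{2}))$ surjects onto $\pi_{1}(W)$, we have $b_{1}(W)=0$.
Thus $H_{1}(W,\Sigma(K_{1});\Q)=0$, and counting handles shows that $W$ is a ribbon cobordism.
Theorem \ref{thm1} now gives the last assertion.

In particular $\det K_{1}\neq 0$, so $K_{1}$ is non-split and is a connected sum of prime links $J_{i}$.
Each $\Sigma(J_{i})$ is irreducible \cite{KT} and is not $S^{3}$ \cite{Waldhausen}.
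By uniqueness of prime decompositions, it is a lens space.
The only link with double branched cover $L(p,q)$ is $K(p,q)$ \cite{HR}, so each $J_{i}$ is a $2$-bridge link.
\end{proof}

\begin{corollary}\label{cor2}
Let $K_{2}$ be a connected sum of $2$-bridge knots.
\begin{enumerate}
\item A knot $K_{1}$ is ribbon concordant to $K_{2}$, in the sense that $K_{1}\chileq K_{2}$, if and only if $(K_{1},K_{2})$ is a connected sum of elementary pairs of knots.
There are only finitely many such $K_{1}$.
\item The knot $K_{2}$ is minimal among all knots under ribbon concordance if and only if no two of its prime summands are mirror images, and none of them is, up to mirroring, of the form $K(p,q)$ with $p/q\in\Err\cup\bigcup_{n\geq 2}\Eff_{n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A connected sum of $2$-bridge knots is determined by its oriented double branched cover, so necessity in (1) follows from Corollary \ref{cor1}.
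Conversely, elementary pairs and their sums are realized by ribbon concordances \cite[Section 2]{Huber}.
The list shows that $\det K_{1}\leq\det K_{2}$, which leaves finitely many connected sums of $2$-bridge knots.
For (2), the stated conditions exclude the pairs of types (2)--(7), so they imply minimality.
If a condition fails, then a pair of type (2), (3) or (4) gives a predecessor of smaller determinant.
\end{proof}

When all summands of $K_{2}$ are fibered, finiteness in (1) is contained in \cite{AR,BHS}.

\section{Preliminaries}\label{prelim}

\subsection{Ribbon cobordisms and representations}\label{reps}

Let $W$ be a ribbon cobordism from $Y_{1}$ to $Y_{2}$.
It has the same number $k$ of $1$-handles and $2$-handles, and we may assume $k\geq 1$.
Thus
$$
\pi_{1}(W)=\bigl(\pi_{1}(Y_{1})*\langle g_{1},\dots,g_{k}\rangle\bigr)/\langle\langle r_{1},\dots,r_{k}\rangle\rangle,
$$
where the matrix of exponent sums of the $g_{j}$ in the $r_{i}$ has determinant $d\neq 0$.
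Turning $W$ upside down shows that $\pi_{1}(Y_{2})\to\pi_{1}(W)$ is onto.

Given $\alpha\colon\pi_{1}(Y_{1})\to\U(n)$, substitute $\alpha$ and $x=(x_{1},\dots,x_{k})\in\U(n)^{k}$ into the relators to obtain
$$
f_{\alpha}\colon\U(n)^{k}\to\U(n)^{k},\qquad f_{\alpha}(x)=(r_{1}(\alpha,x),\dots,r_{k}(\alpha,x)).
$$
We identify $f_{\alpha}^{-1}(1,\dots,1)$ with the set of extensions of $\alpha$ to $\pi_{1}(W)$.

\begin{lemma}[Gerstenhaber and Rothaus \cite{GR}]\label{GRlemma}
The map $f_{\alpha}$ has degree $d^{n}\neq 0$.
In particular, $\alpha$ extends to a representation $\beta\colon\pi_{1}(W)\to\U(n)$.
\end{lemma}

We also write $\beta$ for its restriction to $\pi_{1}(Y_{2})$.
Since $Y_{1}$ and $Y_{2}$ are homologous in $W$,
\begin{equation}\label{classes}
\alpha_{*}[Y_{1}]=\beta_{*}[Y_{2}]\in H_{3}(\U(n);\Z).
\end{equation}

Let $\fg=\mathfrak{u}(n)$, with the invariant inner product $-\tr(ab)$.
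For a connected space $X$ and $\gamma\colon\pi_{1}(X)\to\U(n)$, let $\fg_{\gamma}$ be the adjoint local system, and let $z(X,\gamma)$ be the real dimension of the space of cocycles $Z^{1}(\pi_{1}(X);\fg_{\gamma})$.
Then
\begin{equation}\label{zdef}
z(X,\gamma)=n^{2}-\dim H^{0}(X;\fg_{\gamma})+\dim H^{1}(X;\fg_{\gamma}).
\end{equation}
Cocycles on a free product are prescribed freely on the factors, so $z$ is additive under connected sums of $3$-manifolds.
If $\pi_{1}(X)$ is finite, then $H^{1}(X;\fg_{\gamma})=0$, and $z(X,\gamma)$ is the dimension of the conjugacy class of $\gamma$.

\subsection{Degrees and quadratic forms}

Let $f\colon X\to X'$ be a map between closed, connected, oriented $m$-manifolds, and let $Z$ be the preimage of a point.
Composing $f$ with a chart centered at that point gives a map $s\colon V\to\R^{m}$, defined on an open neighborhood $V$ of $Z$, with $s^{-1}(0)=Z$.
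A unit vector $e\in\R^{m}$ is a \emph{limit direction} at $x\in Z$ if there are points $x_{j}\in V\setminus Z$ with $x_{j}\to x$ and $s(x_{j})/|s(x_{j})|\to e$.

\begin{lemma}\label{degree}
Let $q_{x}$ and $w_{x}$ be quadratic forms on $\R^{m}$ that depend continuously on $x\in Z$, where $w_{x}$ is positive semidefinite with kernel $K_{x}$.
Assume that
\begin{enumerate}
\item the function $\Delta(x)=\rk(q_{x}|_{K_{x}})+2\codim K_{x}$ is locally constant and odd;
\item every limit direction $e$ at $x$ lies in $K_{x}$ and satisfies $q_{x}(e)=0$.
\end{enumerate}
Then $\deg f=0$.
\end{lemma}

\begin{proof}
Write $\ind$ for the maximal dimension of a negative definite subspace, and set
$$
n_{\pm}(x)=\ind(\pm q_{x}|_{K_{x}})+\codim K_{x},
$$
so that $n_{+}+n_{-}=\Delta$.
Intersecting a negative definite subspace with $K_{x}$ shows that $\ind(\pm q_{x}-tw_{x})\leq n_{\pm}(x)$ for all $t$.
For fixed $x$ and large $t$ equality holds, because the form is then negative definite on the sum of $K_{x}^{\perp}$ and a maximal negative definite subspace for $\pm q_{x}|_{K_{x}}$.

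Fix $x_{0}\in Z$, and choose $t_{0}$ giving equality at $x_{0}$ for both signs.
Negative definiteness is an open condition, so for all $x$ near $x_{0}$ and all $t\geq t_{0}$,
$$
n_{\pm}(x_{0})\leq\ind(\pm q_{x}-t_{0}w_{x})\leq\ind(\pm q_{x}-tw_{x})\leq n_{\pm}(x).
$$
Since $n_{+}+n_{-}$ is locally constant, these are all equalities.
Hence $n_{\pm}$ are locally constant, and by compactness a single $t$ satisfies $\ind(\pm q_{x}-tw_{x})=n_{\pm}(x)$ on all of $Z$.
Exactly one of $n_{+}(x)$ and $n_{-}(x)$ is odd, and we use the corresponding sign to define $Q_{x}=\pm q_{x}-tw_{x}$.
The forms $Q_{x}$ vary continuously, have locally constant odd index, and vanish on all limit directions at $x$.

Regard $Q_{x}$ as a symmetric matrix.
As the index is locally constant and $Z$ is compact, there is $\delta>0$ such that no $Q_{x}$ has an eigenvalue in $[-\delta,0)$.
Then $T_{x}=Q_{x}+\delta\,\mathrm{Id}$ has negative determinant.
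Extend $T$ continuously over $V$, and shrink $V$ so that $\det T<0$ everywhere.
After shrinking $V$ again, we have
$$
\langle T_{x}s(x),s(x)\rangle>0\quad\text{for all }x\in V\setminus Z.
$$
Indeed, a sequence of counterexamples approaching $Z$ would yield a limit direction $e$ at some $x\in Z$ with $Q_{x}(e)+\delta\leq 0$.

The straight line from $s$ to $Ts$ is therefore a homotopy of maps $(V,V\setminus Z)\to(\R^{m},\R^{m}\setminus 0)$.
If $u$ generates $H^{m}(\R^{m},\R^{m}\setminus 0;\Z)$, it follows that $(Ts)^{*}u=s^{*}u$.
On the other hand, $T$ is an orientation-reversing automorphism of the bundle $V\times\R^{m}$, so it negates the Thom class, and $(Ts)^{*}u=-s^{*}u$.
Up to sign, $\deg f$ is the value of $s^{*}u$ on the fundamental class in $H_{m}(V,V\setminus Z;\Z)$.
Hence $\deg f=0$.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{proof2}

We use the following theorem of Sun \cite[Theorem 1.2]{Sun}: if $\|Y\|>0$, then every closed oriented $3$-manifold is the target of a degree one map from some finite cover of $Y$.
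The next lemma lets us pass from a cover back to $Y$.

\begin{lemma}\label{induction}
Let $\widetilde{Y}\to Y$ be a regular $D$-fold cover of a closed oriented $3$-manifold, let $H\subset\GL_{m}(\C)$ be a subgroup, and let $\gamma\colon\pi_{1}(\widetilde{Y})\to H$ be a homomorphism.
Suppose that $\theta\in H^{3}(\GL_{mD}(\C);\C)$ restricts on the block diagonal subgroup $H^{D}$ to the sum of the pullbacks of a class $\theta'\in H^{3}(H;\C)$ under the $D$ projections.
Then the induced representation $\Ind\gamma$ of $\pi_{1}(Y)$ satisfies
$$
\langle\theta,(\Ind\gamma)_{*}[Y]\rangle=\langle\theta',\gamma_{*}[\widetilde{Y}]\rangle.
$$
\end{lemma}

\begin{proof}
On $\pi_{1}(\widetilde{Y})$, the representation $\Ind\gamma$ is the block sum of the pullbacks of $\gamma$ under the $D$ deck transformations.
These preserve $[\widetilde{Y}]$, so $\langle\theta,(\Ind\gamma)_{*}[\widetilde{Y}]\rangle=D\langle\theta',\gamma_{*}[\widetilde{Y}]\rangle$.
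Now use that $[\widetilde{Y}]$ projects to $D[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
There is a closed hyperbolic $3$-manifold $M$ with holonomy $\gamma_{0}\colon\pi_{1}(M)\to\SL_{2}(\C)$ such that $\sigma\circ\gamma_{0}$ takes values in $\SU(2)$ for some field automorphism $\sigma$ of $\C$.
For instance, take a quaternion algebra over a cubic field with one complex place, ramified at the real place.
Let $\pi_{1}(M)$ be a torsion-free subgroup of finite index in the norm one group of an order \cite[Chapter 8]{MR}, let $\sigma$ carry the complex embedding to the real one, and conjugate $\gamma_{0}$ suitably.

Suppose that $\|Y_{1}\|>0$.
By Sun's theorem, some regular $D$-fold cover $\widetilde{Y}$ of $Y_{1}$ maps to $M$ with nonzero degree.
The pullback $\gamma$ of $\gamma_{0}$ to $\widetilde{Y}$ then has nonzero volume.
Let $\alpha=\Ind\gamma$, of dimension $n=2D$.
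The representation $\sigma\circ\alpha=\Ind(\sigma\circ\gamma)$ is unitary, so it extends over the ribbon cobordism.
Applying $\sigma^{-1}$ to \eqref{classes}, we obtain $\beta\colon\pi_{1}(Y_{2})\to\GL_{n}(\C)$ with $\beta_{*}[Y_{2}]=\alpha_{*}[Y_{1}]$ in $H_{3}(\GL_{n}(\C);\Z)$.

By Bucher, Burger and Iozzi \cite{BBI}, the Borel class $\theta$ in the continuous cohomology $H^{3}_{c}(\GL_{n}(\C);\R)$ is bounded, and its restriction to the upper left block $\SL_{2}(\C)$ is the hyperbolic volume class $\theta'$.
The $D$ diagonal blocks are conjugate, so the same holds for each of them.
By van Est's theorem, $\SL_{2}(\C)$ has no continuous cohomology in degrees $1$ and $2$, and a class in $H^{3}_{c}(\SL_{2}(\C)^{D};\R)$ is determined by its restrictions to the factors.
Thus Lemma \ref{induction} applies and gives
$$
\langle\theta,\beta_{*}[Y_{2}]\rangle=\langle\theta,\alpha_{*}[Y_{1}]\rangle=\langle\theta',\gamma_{*}[\widetilde{Y}]\rangle\neq 0.
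$$
A bounded class is nonzero on $[Y_{2}]$, so $\|Y_{2}\|>0$.
\end{proof}

For part (2) we need a supply of covers of aspherical manifolds.

\begin{lemma}\label{covers}
Let $Y$ be a closed, oriented, aspherical $3$-manifold, and let $N\geq 1$.
Then $Y$ has a finite cover $\widetilde{Y}$ with one of the following properties:
\begin{enumerate}
\item[(a)] there are $a_{1},a_{2},a_{3}\in H^{1}(\widetilde{Y};\Z)$ with $a_{1}\cup a_{2}\cup a_{3}\neq 0$;
\item[(b)] $H_{1}(\widetilde{Y};\Z)$ has an element of prime order $p$, where $p\nmid 2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|Y\|>0$, then a finite cover maps onto $T^{3}$ with degree one, and (a) holds.
Otherwise $Y$ is a Sol manifold, a Seifert fibered space, or a non-geometric graph manifold.
By Aschenbrenner and Friedl \cite{AF}, $\pi_{1}(Y)$ is virtually residually $p$ for all but finitely many primes $p$.
Fix such a prime with $p\nmid 2N$.

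A Sol manifold is covered by a torus bundle with Anosov monodromy $\Phi$.
Choose $j\geq 1$ with $\Phi^{j}\equiv\mathrm{Id}\pmod p$.
The bundle with monodromy $\Phi^{j}$ satisfies (b), since the cokernel of $\Phi^{j}-\mathrm{Id}$ is finite of order divisible by $p$.

In the remaining cases, some finite cover $Y'$ contains a product $F\times S^{1}$, where $F$ is a compact orientable surface of positive genus with nonempty boundary, and the fiber $h$ has infinite order in $\pi_{1}(Y')$.
In the Seifert case, take for $Y'$ a circle bundle over an orientable surface of positive genus.
A non-geometric graph manifold has a finite cover whose pieces are all products with base of genus at least two \cite[Lemma 2.1]{KL}.
In any further finite cover, each component of the preimage of $F\times S^{1}$ is a product of the same kind.
We may therefore assume that $\pi_{1}(Y')$ is residually $p$.

Choose a homomorphism $\phi$ from $\pi_{1}(Y')$ to a finite $p$-group with $\phi(h)\neq 1$, and let $\widetilde{Y}$ correspond to the subgroup $\phi^{-1}(\langle\phi(h)\rangle)$.
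Then $h$ lifts to a loop $\widetilde{h}$, and $\phi$ induces a map $H_{1}(\widetilde{Y};\Z)\to\langle\phi(h)\rangle$ sending $[\widetilde{h}]$ to $\phi(h)$.
If $[\widetilde{h}]$ has finite order, that order is divisible by $p$, and (b) holds.

Otherwise, choose $a_{3}\in H^{1}(\widetilde{Y};\Z)$ with $a_{3}(\widetilde{h})\neq 0$.
The loop $\widetilde{h}$ is a fiber of a product $\widetilde{F}\times S^{1}$ with $\widetilde{F}$ of positive genus.
Two curves in $\widetilde{F}$ that cross once give two vertical tori meeting transversely in one fiber.
Their Poincar\'e duals $a_{1},a_{2}$ satisfy $\langle a_{1}\cup a_{2}\cup a_{3},[\widetilde{Y}]\rangle=\pm a_{3}(\widetilde{h})$, so (a) holds.
\end{proof}

\begin{proposition}\label{essential}
Let $Y$ be a closed, oriented, aspherical $3$-manifold, and let $N\geq 1$.
Then some representation $\alpha\colon\pi_{1}(Y)\to\U(n)$ has $N\alpha_{*}[Y]\neq 0$ in $H_{3}(\U(n);\Z)$.
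\end{proposition}

\begin{proof}
Take $\widetilde{Y}$ from Lemma \ref{covers}.

\emph{Case (a).}
Property (a) persists in finite covers, so we may assume that $\widetilde{Y}\to Y$ is regular.
Choose $t_{1},t_{2},t_{3}\in\U(1)$ algebraically independent over $\Q$, and derivations $\partial_{1},\partial_{2},\partial_{3}$ of the field $\C$ with $\partial_{i}t_{j}=\delta_{ij}t_{j}$.
For every $n$, the map $u_{i}(g)=(\partial_{i}g)g^{-1}$ is a $1$-cocycle on $\GL_{n}(\C)$ with values in the adjoint module $M_{n}(\C)$.
Using matrix multiplication to form cup products, define
$$
\theta_{n}=\tr(u_{1}\cup u_{2}\cup u_{3})\in H^{3}(\GL_{n}(\C);\C).
$$
(This is a version of the Dennis trace.)
On diagonal matrices, $\theta_{n}$ is the sum of the pullbacks of $\theta_{1}$.
The unitary character $\psi(g)=t_{1}^{a_{1}(g)}t_{2}^{a_{2}(g)}t_{3}^{a_{3}(g)}$ of $\pi_{1}(\widetilde{Y})$ satisfies $u_{i}\circ\psi=a_{i}$.
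By Lemma \ref{induction}, $\alpha=\Ind\psi$ has
$$
\langle\theta_{n},\alpha_{*}[Y]\rangle=\langle a_{1}\cup a_{2}\cup a_{3},[\widetilde{Y}]\rangle\neq 0.
$$
Hence $\alpha_{*}[Y]$ has infinite order.

\emph{Case (b).}
For an $n$-dimensional unitary representation $\alpha$, let $\rho(Y,\alpha)=\eta(Y,\alpha)-n\eta(Y)$ be the invariant of Atiyah, Patodi and Singer, formed from the odd signature operator \cite{APS}.
It is an integer whenever the manifold and its representation bound \cite[Theorem 2.4]{APS}.
Oriented bordism agrees with homology in degree three, so $\rho(Y,\alpha)\bmod\Z$ is the value on $\alpha_{*}[Y]$ of a homomorphism $H_{3}(\U(n);\Z)\to\R/\Z$.
If the proposition fails, then $N\rho(Y,\alpha)\in\Z$ for every $\alpha$.

Let $\psi$ be a unitary character of $\pi_{1}(\widetilde{Y})$.
With the lifted metric, the operator on $\widetilde{Y}$ twisted by $\psi$ has the same spectrum as the operator on $Y$ twisted by $\Ind\psi$.
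Therefore $\rho(\widetilde{Y},\psi)=\rho(Y,\Ind\psi)-\rho(Y,\Ind 1)$, and
\begin{equation}\label{denominator}
N\rho(\widetilde{Y},\psi)\in\Z.
\end{equation}

Let $T\neq 0$ be the $p$-primary torsion of $H_{1}(\widetilde{Y};\Z)$, and let $m$ be its exponent.
The linking form on $T$ is nonsingular and $p$ is odd, so some $y\in T$ has $\lk(y,y)\neq 0$.
Since $T$ is a direct summand, $\lk(y,\cdot)$ extends to a homomorphism $\psi\colon H_{1}(\widetilde{Y};\Z)\to\frac{1}{m}\Z/\Z$, which we also view as a unitary character.
The cup product of $\psi$ with its Bockstein evaluates on $[\widetilde{Y}]$ to $\pm\lk(y,y)$.
Thus $\psi_{*}[\widetilde{Y}]\neq 0$ in $H_{3}(\Z/m;\Z)\cong\Z/m$.

This group is generated by $L(m,1)$, with the character sending the meridian to $e^{2\pi i/m}$.
The $\rho$-invariant of this generator is $\pm(1-2/m)$ by \cite[Proposition 2.12]{APS}.
Consequently $\rho(\widetilde{Y},\psi)\equiv 2r/m\pmod{\Z}$ for an integer $r$ not divisible by $m$.
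As $m$ is a power of $p$ and $p\nmid 2N$, this contradicts \eqref{denominator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
The manifold $Y_{2}$ is a connected sum of spherical manifolds and copies of $S^{1}\times S^{2}$.
The product $N$ of the orders of the finite free factors of $\pi_{1}(Y_{2})$ annihilates $H_{3}(\pi_{1}(Y_{2});\Z)$.
By \eqref{classes}, $N\alpha_{*}[Y_{1}]=0$ for every unitary representation $\alpha$ of $\pi_{1}(Y_{1})$.
Every summand $Y$ of $Y_{1}$ inherits this property, because representations can be pulled back along the degree one collapse $Y_{1}\to Y$.
By Proposition \ref{essential}, $Y$ is not aspherical.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{proof1}

The following obstruction distinguishes lens spaces from the other spherical manifolds.

\begin{proposition}\label{parity}
Suppose that $Y_{1}\leq Y_{2}$, where $Y_{2}$ is a connected sum of lens spaces.
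Then $z(Y_{1},\alpha)$ is even for every representation $\alpha\colon\pi_{1}(Y_{1})\to\U(n)$.
\end{proposition}

\begin{proof}
The space $R=\Hom(\pi_{1}(Y_{2}),\U(n))$ is a product of spaces $\Hom(\Z/p_{i},\U(n))$.
Each of these is a finite disjoint union of conjugacy classes, which are complex flag manifolds.
Since $H^{1}(\Z/p_{i};\fg_{\gamma})=0$, it follows that $R$ is a smooth manifold with $T_{\gamma}R=Z^{1}(\pi_{1}(Y_{2});\fg_{\gamma})$.
In particular, $z(Y_{2},\gamma)$ is even and locally constant in $\gamma$.

Suppose that $z(Y_{1},\alpha)$ is odd.
Let $W$ be a ribbon cobordism, with notation as in Subsection \ref{reps}, and let $Z\subset\U(n)^{k}$ be the set of extensions of $\alpha$.
Near $Z$, define
$$
s(x)=(s_{1}(x),\dots,s_{k}(x))\in\fg^{k},\qquad s_{i}(x)=\log r_{i}(\alpha,x).
$$
We will construct forms $q_{\beta}$ and $w_{\beta}$ on $\fg^{k}$, for $\beta\in Z$, that satisfy the hypotheses of Lemma \ref{degree}.
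This gives $\deg f_{\alpha}=0$, contradicting Lemma \ref{GRlemma}.
For the rest of the proof, cohomology has coefficients in $\fg_{\beta}$, and $h^{i}$ denotes the dimension of $H^{i}$.

\smallskip
\emph{Step 1: the quadratic forms.}
The base paths defining the relators $r_{i}$ identify $\fg^{k}$ with the $2$-cochains of the handle complex of $(W,Y_{1})$.
There are no $3$-handles, so we get a surjection
$$
\fg^{k}\to H^{2}(W,Y_{1}),\qquad e\mapsto[e]_{\beta}.
$$
Triangulate $W$, order the vertices, and lift each simplex to the universal cover.
This identifies the twisted simplicial cochain groups with fixed Euclidean spaces, on which the coboundary $\delta_{\beta}$ and the cup product depend continuously on $\beta$.
A fixed $\Z[\pi_{1}(W)]$-chain equivalence between the simplicial and handle complexes of $(W,Y_{1})$ provides simplicial cocycles $c_{\beta}(e)$ representing $[e]_{\beta}$.
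They are linear in $e$ and continuous in $\beta$.

By \eqref{zdef}, the kernel of $\delta_{\beta}\colon C^{1}(Y_{2})\to C^{2}(Y_{2})$ has dimension $z(Y_{2},\beta)$ plus a constant.
This map thus has locally constant rank, so its Moore--Penrose inverse $\delta_{\beta}^{\dagger}$ is continuous in $\beta$.
Extend $\delta_{\beta}^{\dagger}(c_{\beta}(e)|_{Y_{2}})$ by zero to a cochain on $W$, and subtract its coboundary from $c_{\beta}(e)$.
The result $c'_{\beta}(e)$ still represents $[e]_{\beta}$, and its restriction to $Y_{2}$ is orthogonal to all coboundaries.
Define
$$
w_{\beta}(e)=\bigl|c'_{\beta}(e)|_{Y_{2}}\bigr|^{2},\qquad q_{\beta}(e)=\langle c'_{\beta}(e)\cup c'_{\beta}(e),[W]\rangle,
$$
where $[W]$ is the fundamental simplicial chain and coefficients are paired by the inner product on $\fg$.
Both forms are continuous in $\beta$.

The kernel $K_{\beta}$ of $w_{\beta}$ consists of those $e$ for which $[e]_{\beta}$ restricts to zero in $H^{2}(Y_{2})$.
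Equivalently, $[e]_{\beta}$ lifts to $H^{2}(W,\partial W)$.
So $K_{\beta}$ maps onto
$$
I_{\beta}=\im\bigl(H^{2}(W,\partial W)\to H^{2}(W)\bigr).
$$
For $e\in K_{\beta}$ the cocycle $c'_{\beta}(e)$ vanishes on $\partial W$, so $q_{\beta}|_{K_{\beta}}$ is the pullback of the twisted intersection form on $I_{\beta}$.
That form is nondegenerate by Poincar\'e--Lefschetz duality.
Hence $\rk(q_{\beta}|_{K_{\beta}})=\dim I_{\beta}$.

\smallskip
\emph{Step 2: the dimension count.}
The sequence of the triple $(W,\partial W,Y_{1})$ contains
$$
H^{2}(W,Y_{1})\to H^{2}(Y_{2})\to H^{3}(W,\partial W)\to H^{3}(W,Y_{1})=0,
$$
and $\codim K_{\beta}$ is the rank of the first map.
By duality, this rank is $h^{1}(Y_{2})-h^{1}(W)$.
We have $h^{0}(Y_{2})=h^{0}(W)$ because $\pi_{1}(Y_{2})\to\pi_{1}(W)$ is onto, so
$$
\codim K_{\beta}=z(Y_{2},\beta)-z(W,\beta).
$$
Next, consider the exact sequence
\begin{multline*}
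0\to H^{0}(W)\to H^{0}(\partial W)\to H^{1}(W,\partial W)\to H^{1}(W)\\
\to H^{1}(\partial W)\to H^{2}(W,\partial W)\to I_{\beta}\to 0.
\end{multline*}
Duality gives $h^{i}(W,\partial W)=h^{4-i}(W)$, and $\chi(W)=0$ gives $h^{2}(W)-h^{3}(W)=h^{1}(W)-h^{0}(W)$.
Therefore
\begin{align*}
\dim I_{\beta}&=2\bigl(h^{1}(W)-h^{0}(W)\bigr)-\bigl(h^{1}(\partial W)-h^{0}(\partial W)\bigr)\\
&=2z(W,\beta)-z(Y_{1},\alpha)-z(Y_{2},\beta).
\end{align*}
The term $z(W,\beta)$, which may jump as $\beta$ varies, cancels from the sum:
$$
\Delta(\beta)=\dim I_{\beta}+2\codim K_{\beta}=z(Y_{2},\beta)-z(Y_{1},\alpha).
$$
This is locally constant and odd, which is hypothesis (1) of Lemma \ref{degree}.

\smallskip
\emph{Step 3: limit directions as curvatures.}
Let $e=(e_{1},\dots,e_{k})$ be a limit direction at $\beta\in Z$.
Thus there are $x^{(j)}\to\beta$ with $\varepsilon_{j}=|s(x^{(j)})|>0$ and $s(x^{(j)})/\varepsilon_{j}\to e$.
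Let $A$ be a flat connection with holonomy $\beta$ on a $\U(n)$-bundle $P\to W$, and let $W_{1}$ be the union of $Y_{1}\times I$ and the $1$-handles.
By adding to $A$ suitable $1$-forms supported in the $1$-handles, we obtain flat connections $A_{x}$ on $P|_{W_{1}}$ with holonomy $(\alpha,x)$.
They depend smoothly on $x$ near $\beta$, and $A_{\beta}=A$.

We extend $A_{x}$ over the $i$th $2$-handle $D^{2}\times D^{2}$ as follows.
Let the handle overlap $W_{1}$ in a collar of its attaching region, and let $(\varrho,\vartheta)$ be polar coordinates on the core.
Trivialize $P$ over the handle by $A$-parallel transport, starting along the base path of $r_{i}$.
On the collar, $A_{x}$ is flat with holonomy $\exp s_{i}(x)$.
So a gauge transformation, smooth in $x$ and trivial for $x=\beta$, takes it to $-s_{i}(x)\,d\vartheta/2\pi$.
This gauge transformation is close to the identity, so it extends over the handle with the same two properties.
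In the new gauge, extend $A_{x}$ by $-s_{i}(x)\varphi(\varrho)\,d\vartheta/2\pi$, where $\varphi=0$ near $\varrho=0$ and $\varphi=1$ on the collar.

We now have a smooth family of connections $A_{x}$ on $W$, with $A_{\beta}=A$ and with $A_{x}=A$ near $Y_{1}$.
In the new gauge, the curvature on the $i$th $2$-handle is $-s_{i}(x)\,d\varphi\wedge d\vartheta/2\pi$, and it vanishes off the $2$-handles.
Writing $A_{j}=A_{x^{(j)}}$, we conclude that
\begin{equation}\label{curvature}
F(A_{j})/\varepsilon_{j}\to\omega\quad\text{in }C^{\infty},
\end{equation}
where $\omega$ equals $-e_{i}\,d\varphi\wedge d\vartheta/2\pi$ on the $i$th $2$-handle and is zero elsewhere.
The form $\omega$ is $d_{A}$-closed and has integral $-e_{i}$ over the $i$th core.
It therefore represents $-[e]_{\beta}$.

\smallskip
\emph{Step 4: limit directions are isotropic.}
We first correct $A_{j}$ so that it becomes flat on $Y_{2}$; this is the usual estimate near a Morse--Bott critical set.
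On $Y_{2}$ we use connections of Sobolev class $L^{2}_{3}\subset C^{1}$ and gauge transformations of class $L^{2}_{4}$.
Since $R$ is a manifold, there is a smooth family of flat connections $B_{\gamma}$ on $P|_{Y_{2}}$ with holonomy $\gamma$, for $\gamma\in R$ near $\beta$, with $B_{\beta}=A|_{Y_{2}}$.
Since $T_{\beta}R$ is the full space of cocycles, the derivatives of this family at $\beta$ span $H^{1}(Y_{2})$.
By the Hodge decomposition, the map
$$
(u,\gamma,b)\mapsto u^{*}B_{\gamma}+b,\qquad u\text{ a gauge transformation},\quad b\in\im d_{A}^{*},
$$
is a submersion at $(1,\beta,0)$.
For large $j$ we can thus write $A_{j}|_{Y_{2}}=B_{j}+b_{j}$, where $B_{j}$ is joined to $A|_{Y_{2}}$ by a path of flat connections, $b_{j}\in\im d_{A}^{*}$, and both $B_{j}-A|_{Y_{2}}$ and $b_{j}$ tend to zero in $L^{2}_{3}$.

Since $B_{j}$ is flat,
$$
F(A_{j})|_{Y_{2}}=d_{A}b_{j}+[(B_{j}-A)\wedge b_{j}]+b_{j}\wedge b_{j}.
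$$
The last two terms are $o(\|b_{j}\|_{L^{2}_{3}})$ in $L^{2}_{2}$, while $\|b\|_{L^{2}_{3}}\leq C\|d_{A}b\|_{L^{2}_{2}}$ for all $b\in\im d_{A}^{*}$.
Together with \eqref{curvature}, this gives $\|b_{j}\|_{L^{2}_{3}}=O(\varepsilon_{j})$, and then $d_{A}(b_{j}/\varepsilon_{j})\to\omega|_{Y_{2}}$ in $L^{2}_{2}$.
By the same inequality, $b_{j}/\varepsilon_{j}$ converges in $L^{2}_{3}$ to a form $b$ with $d_{A}b=\omega|_{Y_{2}}$.
Elliptic regularity shows that $b$ is smooth.

Extend $b_{j}$ and $b$ to forms $\widehat{b}_{j}$ and $\widehat{b}$ on $W$, using a fixed cutoff function on a collar of $Y_{2}$.
The connections $A'_{j}=A_{j}-\widehat{b}_{j}$ restrict to $A$ on $Y_{1}$ and to $B_{j}$ on $Y_{2}$, and
$$
F(A'_{j})/\varepsilon_{j}\to\omega':=\omega-d_{A}\widehat{b}\quad\text{uniformly on }W.
$$
The form $\omega'$ is $d_{A}$-closed and pulls back to zero on $\partial W$.
It defines a lift of $-[e]_{\beta}$ to $H^{2}(W,\partial W)$, so $e\in K_{\beta}$.

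Along any path of connections on $P$, Stokes' theorem gives
$$
\frac{d}{d\tau}\int_{W}\tr(F\wedge F)=2\int_{\partial W}\tr(\dot{A}\wedge F).
$$
We can join $A$ to $A'_{j}$ by a path whose restriction to $\partial W$ is flat at all times.
Hence $\int_{W}\tr(F(A'_{j})\wedge F(A'_{j}))=0$.
Dividing by $\varepsilon_{j}^{2}$ and passing to the limit, we find
$$
q_{\beta}(e)=-\int_{W}\tr(\omega'\wedge\omega')=0.
$$
This is hypothesis (2) of Lemma \ref{degree}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $(Y_{1},Y_{2})$ is a connected sum of elementary pairs, then $Y_{1}\leq Y_{2}$ by Theorem \ref{huber}.

Conversely, suppose that $Y_{1}\leq Y_{2}$.
Then $Y_{1}$ is a rational homology sphere, and it has no aspherical summand by Theorem \ref{thm2}(2).
So it is a connected sum of spherical manifolds.
Assume that some summand $S^{3}/\Gamma$ is not a lens space.
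By the classification of spherical space forms \cite[\S 4]{Scott}, $\Gamma$ is isomorphic to a non-abelian subgroup of $\U(2)$.
Such a subgroup acts irreducibly on $\C^{2}$, so its centralizer consists of scalars.

Let $\alpha\colon\pi_{1}(Y_{1})\to\U(2)$ be this representation on the free factor $\Gamma$, and trivial on all other factors.
By Subsection \ref{reps}, the factor $\Gamma$ contributes $4-1=3$ to $z(Y_{1},\alpha)$, and every other factor contributes $0$.
Thus $z(Y_{1},\alpha)=3$, contradicting Proposition \ref{parity}.
Therefore $Y_{1}$ is a connected sum of lens spaces, and Theorem \ref{huber} shows that $(Y_{1},Y_{2})$ is a connected sum of elementary pairs.
\end{proof}

\end{document}
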